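\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\diag}{\mathrm{diag}}

\title{\large\bf K\"ahler-Independent Majorana Neutrino Textures\\
from an Anomalous $U(1)$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all relations among Majorana neutrino masses and mixing parameters
that can follow from the superpotential of the Minimal Supersymmetric Standard
Model, whatever its K\"ahler potential. In the limit of hierarchical charged
leptons, exactly four possibilities agree with oscillation data: $m_{ee}=0$,
$m_{ee}m_{\mu\mu}=m_{e\mu}^2$, $\det m=0$, and the two-zero texture
$m_{ee}=m_{e\mu}=0$. We obtain each of them from the dimension-five operator
with one anomalous $U(1)$ and two singlets, which also generate the charged
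fermion hierarchies. The two-zero texture is the most predictive, and we show
that one singlet or a conjugate pair cannot produce it. In our model its zeros
hold to relative order $m_e^2/m_\tau^2$ and $m_\mu^2/m_\tau^2$, with all allowed
operators present. It implies normal ordering, $\theta_{13}\neq0$ and, for the
current best-fit angles, $\cos\delta\approx-0.74$ and $\sum m_i\approx67$~meV.
\end{abstract}

\section{Introduction}

With the JUNO results included, both neutrino mass splittings and the angles
$\theta_{12},\theta_{13}$ are known at the percent level. Global fits give
$\sin^2\theta_{12}\approx0.304$ and $\sin^2\theta_{13}\approx0.022$. They prefer
normal ordering by up to $3.9\sigma$, depending on the atmospheric data
used~\cite{nufit,bari,valencia}.

A $U(1)$ family symmetry is an economical explanation of the charged fermion
hierarchies~\cite{FN,LNS,IR}, and one would like it to make predictions for
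neutrinos too. Usually it fixes only orders of magnitude~\cite{NS,choi,cornella}.
Leontaris, Rizos and Psallidas~\cite{LRP} obtained exact relations by adding to
the Minimal Supersymmetric Standard Model (MSSM) an anomalous $U(1)$ and two
singlets of charges $\pm1$, with neutrino masses coming from the dimension-five
operator~\cite{weinberg}. Their leading-order results, an inverted spectrum with
$\theta_{13}=0$ and maximal solar mixing, are now excluded. Their corrected
matrix assumes $m_{\mu\mu}=m_{\tau\tau}=0$, which requires
$\sum m_i>0.17$~eV~\cite{kitagawa}. Of the two-zero textures~\cite{FGM}, only
$A_1$ ($m_{ee}=m_{e\mu}=0$) and $A_2$ ($m_{ee}=m_{e\tau}=0$) survive the combined
oscillation and cosmological constraints~\cite{kitagawa}.

Such zeros can be enforced by enlarged scalar sectors, by gauged lepton numbers
with right-handed neutrinos, or by non-invertible selection
rules~\cite{GJLT,AHK,noninv}. The construction closest to ours is that of
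Kageyama et al.~\cite{kageyama}, who obtained $A_1$ and $A_2$ from holomorphy in
a see-saw model with two $U(1)$ factors. They noted a difficulty with holomorphic
zeros: the charged lepton matrix is not diagonal in the basis where the zeros
appear.

A second difficulty is that kinetic terms are not fixed by a broken symmetry.
Their normalisation fills texture zeros~\cite{LNS,EI,KPRVV} and changes the
predictions of discrete and modular models~\cite{kahler}. Observables that are
insensitive to a \emph{diagonal} K\"ahler metric are known~\cite{holo}. We are
not aware of a classification of the predictions that survive an arbitrary one.

In this work we give that classification. It applies to any family symmetry,
Abelian or not, and it leaves four possibilities. The most predictive is $A_1$,
while $A_2$ is not among them. We then realise all four with the same number of
fields and $U(1)$ factors as the minimal model of~\cite{LRP}, by giving the two
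singlets charges of unequal magnitude, and we prove that $A_1$ requires this
change. The $A_1$ model therefore makes the largest possible number of
K\"ahler-independent predictions, with the fewest singlets that a single $U(1)$
allows. We end by comparing it with the data.

\section{Description of the Model}

Below a scale $M$, the lepton sector of the MSSM is described by
\begin{equation}
{\cal W}=Y_{ij}L_iE^c_jH_1+\frac{C_{ij}}{2M}(L_iH_2)(L_jH_2),\qquad
K=L^\dagger ZL+E^{c\dagger}Z_EE^c , \label{WK}
\end{equation}
where $C$ is symmetric and $Z,Z_E$ are positive Hermitian matrices. We introduce
a symmetry $U(1)_X$ and two singlets $\Phi,\Psi$ of charges $-9$ and $+8$. Their
vacuum expectation values (vevs) define
\begin{equation}
\phi=\langle\Phi\rangle/M,\qquad \psi=\langle\Psi\rangle/M,\qquad
|\phi|\sim|\psi|\sim\e\approx0.22 .
\end{equation}
Every invariant operator is included, with an independent coefficient of order
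one.

A superpotential operator of charge $k$ is multiplied by $\phi^a\psi^b$, where
\begin{equation}
9a-8b=k,\qquad a,b=0,1,2,\dots \label{rule}
\end{equation}
The integer solutions of this equation differ by multiples of $(8,9)$. Raising
$k$ by $17$ replaces one $\psi$ by one $\phi$, so operators of different charge
can have the same size. Once no $\psi$ is left, the next step costs a factor
$\phi^8\psi^9\sim\e^{17}$. In the K\"ahler potential negative $a,b$ are also
allowed, and the suppression is $\e^{|a|+|b|}$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
field & generation 1 & generation 2 & generation 3\\ \hline
$Q$ \ ($q_i$) & $27+x$ & $18+x$ & $x$\\
$U^c$ ($u_i$) & $28-x$ & $18-x$ & $-x$\\
$D^c$ ($d_i$) & $36-x$ & $27-x$ & $27-x$\\
$L$ \ ($\ell_i$) & $61/2$ & $27/2$ & $-7/2$\\
$E^c$ ($e_i$) & $83/2$ & $63/2$ & $61/2$\\ \hline
\multicolumn{4}{|c|}{Higgs: $h_1=-9$, $h_2=0$.\quad
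Singlets: $X_\Phi=-9$, $X_\Psi=8$.}\\ \hline
\end{tabular}
\caption{$U(1)_X$ charges, with $x=119/18$. In units of $|X_\Phi|$ all are
smaller than~5.}\label{charges}
\end{table}

With the charges of Table~\ref{charges}, the rule (\ref{rule}) gives, up to the
coefficients,
\begin{equation}
Y\sim\begin{pmatrix}
\phi^7&\phi^{13}\psi^8&\phi^{12}\psi^7\\
\phi^6\psi&\phi^4&\phi^{11}\psi^8\\
\phi^5\psi^2&\phi^3\psi&\phi^2\end{pmatrix},\qquad
C\sim\begin{pmatrix}
\phi^{13}\psi^7&\phi^{12}\psi^8&\phi^3\\
\phi^{12}\psi^8&\phi^3&\phi^2\psi\\
\phi^3&\phi^2\psi&\phi\psi^2\end{pmatrix}. \label{YC}
\end{equation}
To relative accuracy $\e^{17}\sim10^{-11}$, $Y$ is lower triangular and
$C_{11}=C_{12}=0$. The other four entries of $C$ have a common order. The
differences $e_1-e_2=10$, $e_2-e_3=1$ and $e_1-e_3=11$ give
\begin{equation}
(Z_E)_{12}\sim\e^3,\qquad (Z_E)_{23}\sim\e^2,\qquad (Z_E)_{13}\sim\e^5 .
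\label{ZE}
\end{equation}
The quark Yukawa matrices have the standard Froggatt--Nielsen form
\begin{equation}
Y_u\sim\begin{pmatrix}\e^8&\e^5&\e^3\\ \e^7&\e^4&\e^2\\ \e^5&\e^2&1\end{pmatrix},
\qquad
Y_d\sim\e^2\begin{pmatrix}\e^4&\e^3&\e^3\\ \e^3&\e^2&\e^2\\ \e&1&1\end{pmatrix}.
\end{equation}
Hence $V_{us}\sim\e$, $V_{cb}\sim\e^2$, $V_{ub}\sim\e^3$ and
\begin{equation}
\begin{gathered}
m_u:m_c:m_t\sim\e^8:\e^4:1,\qquad m_d:m_s:m_b\sim\e^4:\e^2:1,\\
m_e:m_\mu:m_\tau\sim\e^5:\e^2:1,\qquad m_\tau\sim m_b\sim\e^2m_t\cot\beta .
\end{gathered}
\end{equation}
These are the observed orders of magnitude when $\tan\beta$ is a few.

We next check the anomalies. Green--Schwarz cancellation with the canonical
hypercharge normalisation requires ${\cal A}_3={\cal A}_2=\frac35{\cal A}_1$ for
the mixed anomalies of $U(1)_X$ with $SU(3)^2$, $SU(2)^2$ and
$U(1)_Y^2$~\cite{IR}. Table~\ref{charges} satisfies this:
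\begin{align}
{\cal A}_3&=\textstyle\sum_i(2q_i+u_i+d_i)=226,\nonumber\\
{\cal A}_2&=\textstyle\sum_i(3q_i+\ell_i)+h_1+h_2=\frac{333}{2}+9x=226,\\
{\cal A}_1&=\textstyle\sum_i(\frac13q_i+\frac83u_i+\frac23d_i+\ell_i+2e_i)+h_1+h_2
=\frac{2617}{6}-9x=\frac53\cdot226 .\nonumber
\end{align}
Adding $\gamma$ times the hypercharge to $X$ changes neither these numbers nor
any selection rule. It shifts the $U(1)_YU(1)_X^2$ anomaly by
$\gamma{\cal A}_1$, so one value of $\gamma$ cancels that anomaly too. As usual,
we leave the cubic and gravitational anomalies to a hidden sector whose charged
fields take no vevs.

Since the singlet charges are integers, every allowed MSSM operator has integer
charge. Modulo one, an operator with baryon number ${\cal B}$ and lepton number
${\cal L}$ has charge $-{\cal B}/6+{\cal L}/2$. Therefore
${\cal B}\equiv3{\cal L}\pmod 6$, which enforces $R$-parity and forbids proton
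decay. This is proton hexality, previously obtained from an anomalous $U(1)$
in~\cite{P6}.

The required vevs can arise along a flat direction destabilised by soft masses,
as in~\cite{MSY}. The lowest singlet coupling is
${\cal W}_S=c\,\Phi^8\Psi^9/M^{14}$, and $D$-flatness reads
$9|\Phi|^2-8|\Psi|^2=\xi$. We assume a constant Fayet--Iliopoulos term
$|\xi|\lesssim\e^2M^2$, so that the two vevs are comparable, and we neglect it in
what follows. Then $|\Phi|^2=8s$ and $|\Psi|^2=9s$. We take the soft terms
$m_\Phi^2|\Phi|^2+m_\Psi^2|\Psi|^2+(A{\cal W}_S+{\rm h.c.})$ with
$8m_\Phi^2+9m_\Psi^2=-17\tilde m^2<0$. After minimising over the phase, the
potential at leading order in $\e$ is
\begin{equation}
V_S=s\,(-17\tilde m^2-2|A|z+17z^2),\qquad z=|{\cal W}_S|/s\propto s^{15/2}.
\end{equation}
Its minimum is at the positive root of $16z^2-|A|z-\tilde m^2=0$, so $z$ is set
by the soft terms. Defining $\e^{17}=|\phi^8\psi^9|$, we have
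$\e^2M^2\approx8.5\,s$ and
\begin{equation}
\e\approx\left(\frac{z}{8.5\,|c|M}\right)^{1/15}.
\end{equation}
Neutrino masses will require $M\sim10^{13}$~GeV. Then
$z/|c|=10^4$--$10^5$~GeV gives $\e=0.22$--$0.25$, which is our reason for
choosing the charges $-9$ and $8$. The Higgs mass term is also small. The
superpotential gives $\mu\sim\phi^7\psi^9M$, below the soft scale, and the
K\"ahler operator $\Phi^\dagger H_1H_2/M$ gives $\mu\sim\e\,m_{3/2}$, as
in~\cite{mu}.

\section{Neutrino Masses and Mixing}

In this section we first study (\ref{WK}) without assuming any symmetry. We then
return to the charges of Table~\ref{charges} and compare with experiment. We
write $m$ for the neutrino mass matrix in the basis with canonical kinetic terms
and diagonal charged leptons, so that $U^TmU=\diag(m_1,m_2,m_3)$. Matrices that
differ by a rephasing of the lepton fields are identified. The factor $v_2^2/M$,
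with $v_2=\langle H_2\rangle$, is omitted until we need it.

We begin with an estimate of the charged lepton rotation. Let
$y=\diag(y_1,y_2,y_3)$ with $0<y_1\ll y_2\ll y_3$. Suppose that the canonically
normalised Yukawa matrix is $\hat Yy$, where $\hat Y$ and $\hat Y^{-1}$ are of
order one and the entries of $\hat Y$ above the diagonal are $O(\kappa)$,
$\kappa\ll1$. Then the unitary matrix $V$ that takes the doublets to the mass
basis, $L=VL'$, obeys
\begin{equation}
V_{ij},\ V_{ji}=O(y_i^2/y_j^2+\kappa),\qquad i<j. \label{V}
\end{equation}
Indeed, the columns of $V$ are the eigenvectors of $G=\hat Y^*y^2\hat Y^T$, and
\begin{equation}
G=\sum_jy_j^2\,a_ja_j^\dagger,\qquad G^{-1}=\sum_jy_j^{-2}\,b_jb_j^\dagger ,
\end{equation}
where $a_j$ and $b_j$ are the columns of $\hat Y^*$ and $(\hat Y^T)^{-1}$. We
have $(a_j)_i=O(\kappa)$ for $i<j$, so row $i$ of $G$ is
$O(y_i^2+\kappa y_3^2)$. The largest eigenvalue is of order $y_3^2$, and its
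eigenvalue equation gives (\ref{V}) for $V_{13}$ and $V_{23}$. Likewise
$(b_j)_i=O(\kappa)$ for $i>j$, so row $i$ of $G^{-1}$ is
$O(y_i^{-2}+\kappa y_1^{-2})$. Its largest eigenvalue is of order $y_1^{-2}$,
which gives $V_{21}$ and $V_{31}$. Orthogonality of the second column to the
other two gives $V_{12}$ and $V_{32}$.

Now take any superpotential (\ref{WK}) with hierarchical charged leptons. By
unitary redefinitions we may set $Y=y$, with
$\eta=\max(y_1/y_2,\,y_2/y_3)\ll1$. Let $Z$ and $Z_E$ be arbitrary, with
eigenvalues of order one. Following the triangular method of~\cite{KPRVV}, we
normalise the fields by $L\to BL$ and $E^c\to B_EE^c$. Here $B$ and $B_E$ are the
upper triangular matrices with positive diagonal for which
$B^\dagger ZB=B_E^\dagger Z_EB_E=1$. The Yukawa matrix becomes
$B^T(yB_Ey^{-1})\,y$. The middle factor is diagonal up to $O(\eta)$ and $B^T$ is
lower triangular, so (\ref{V}) applies with $\kappa=\eta$. We conclude that
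\begin{equation}
m=B^TCB+O(\eta\,\|C\|). \label{borel}
\end{equation}
Thus the hierarchy reduces the effect of the K\"ahler potential to a triangular
transformation. Every such $B$ occurs, namely for $Z=(BB^\dagger)^{-1}$.

Consider the three leading minors
\begin{equation}
\D_1=m_{ee},\qquad \D_2=m_{ee}m_{\mu\mu}-m_{e\mu}^2,\qquad \D_3=\det m,
\end{equation}
and let $J$ be the set of $k$ for which $\D_k=0$. We call $m$ \emph{regular} if
its three masses are distinct and no entry of $U$ vanishes, as is observed. Our
first result is the following.

\medskip\noindent
{\bf (I)} \emph{In the limit $\eta\to0$, the set $J$ does not depend on the
K\"ahler potential. Nothing else is predicted: if a superpotential gives a
regular $m$ for one $Z$, then every regular matrix with the same $J$ is obtained
for some $Z$. The non-empty sets compatible with oscillation data are exactly}
\begin{equation}
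J=\{1\},\qquad\{2\},\qquad\{3\},\qquad\{1,2\}. \label{four}
\end{equation}

The first statement follows from
$\D_k(B^TCB)=(B_{11}\cdots B_{kk})^2\,\D_k(C)$. For the second, regard $m$ as a
bilinear form on the coordinate vectors $f_1,f_2,f_3$. The matrices $B$ and the
rephasings together form the group of all invertible upper triangular matrices.
This group lets us rescale any $f_j$ and add to it multiples of $f_i$ with
$i<j$. It is enough to reduce a regular $m$ by these moves to a form that depends
only on $J$. Such normal forms are known in linear algebra~\cite{borel}, and we
derive the ones we need:
\begin{equation}
\begin{pmatrix}1&0&0\\0&1&0\\0&0&\sigma\end{pmatrix},\quad
\begin{pmatrix}0&1&0\\1&0&0\\0&0&\sigma\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}. \label{forms}
\end{equation}
Here $\sigma=0$ if $\D_3=0$ and $\sigma=1$ otherwise.

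First note that $\D_2$ and $\D_3$ cannot both vanish. If $\D_3=0$, a regular $m$
has rank two, so its adjugate is a non-zero multiple of $ww^T$, where $w$ is the
column of $U$ belonging to the massless state. The minor $\D_2$ is the
$\tau\tau$ entry of the adjugate, and $w_\tau\neq0$. Four cases remain. In each,
a final rescaling gives the corresponding matrix in (\ref{forms}).
\begin{itemize}
\item $\D_1\ne0$, $\D_2\neq0$. Gram--Schmidt orthogonalisation makes the form
diagonal.
\item $\D_1=0$, $\D_2\neq0$. Here $m_{12}\neq0$, so adding a multiple of $f_1$ to
$f_2$ removes $m_{22}$. The upper $2\times2$ block is invertible, so $f_3$ can be
made orthogonal to $f_1$ and $f_2$.
\item $\D_1\neq0$, $\D_2=0$. Make $f_2$ and $f_3$ orthogonal to $f_1$. Then
$m_{22}=0$, and $\D_3\neq0$ forces $m_{23}\neq0$. Adding a multiple of $f_2$ to
$f_3$ removes $m_{33}$.
\item $\D_1=\D_2=0$. Here $m_{11}=m_{12}=0$, and $\D_3\neq0$ forces
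$m_{13}m_{22}\neq0$. Adding multiples of $f_2$ and then $f_1$ to $f_3$ removes
$m_{23}$ and then $m_{33}$.
\end{itemize}
This proves the second statement. The only non-empty set not listed in
(\ref{four}) is $J=\{1,3\}$, which means $m_{ee}=0$ with one massless neutrino.
For inverted ordering $m_{ee}$ cannot vanish, because
$m_1|U_{e1}|^2>m_2|U_{e2}|^2+m_3|U_{e3}|^2$. For normal ordering with $m_1=0$ one
would need $m_2|U_{e2}|^2=m_3|U_{e3}|^2$, whereas the two sides are $2.6$ and
$1.1$~meV. So $\{1,3\}$ is excluded. The set $\{3\}$ places no condition on the
oscillation parameters. The set $\{1,2\}$ is the texture $A_1$, which we fit
below. Small deformations of that fit along $\D_1=0$ or $\D_2=0$ show that
$\{1\}$ and $\{2\}$ are allowed too. This completes the proof of (I).

Large K\"ahler corrections are not essential here. The matrix $B$ is real
analytic in $Z$, so an analytic relation that holds on any open set of metrics
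holds for all of them. Any other such relation can hold only approximately, or
for specially restricted $Z$. This includes $m_{e\tau}=0$ in $A_2$, and
$m_{\mu\mu}=m_{\tau\tau}=0$. The leading-order matrix of~\cite{LRP} has
$J=\{1,3\}$, so in this limit no K\"ahler potential can reconcile it with the
data.

In general the error in (\ref{borel}) is of order $m_\mu/m_\tau$. In our model it
is much smaller.

\medskip\noindent
{\bf (II)} \emph{For the charges of Table~\ref{charges}, with generic
coefficients of order one in ${\cal W}$ and $K$,}
\begin{equation}
\frac{m_{ee}}{m_{e\tau}}=O(\e^{10})=O\!\left(\frac{m_e^2}{m_\tau^2}\right),\qquad
\frac{m_{e\mu}}{m_{e\tau}}=O(\e^{4})=O\!\left(\frac{m_\mu^2}{m_\tau^2}\right).
\label{acc}
\end{equation}

To see this, write (\ref{YC}) as $Y=\hat Yy$ with $y=\diag(\e^7,\e^4,\e^2)$. Take
$B$ upper triangular as before, but now take $B_E$ lower triangular. By
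(\ref{ZE}) its $21$, $32$ and $31$ entries are $O(\e^3)$, $O(\e^2)$ and
$O(\e^5)$, so $yB_Ey^{-1}$ is lower triangular and of order one. The normalised
Yukawa matrix $B^T\hat Y(yB_Ey^{-1})\,y$ therefore satisfies the assumptions of
(\ref{V}) with $\kappa=\e^{17}$, and
\begin{equation}
V_{12},V_{21}=O(\e^6),\qquad V_{23},V_{32}=O(\e^4),\qquad
V_{13},V_{31}=O(\e^{10}).
\end{equation}
The $11$ and $12$ entries of $C'=B^TCB$ involve only $C_{11}$ and $C_{12}$, so
they remain of relative order $\e^{17}$. In $m=V^TC'V$ the largest contribution
to $m_{ee}$ is then $2V_{11}C'_{13}V_{31}$, and the largest contribution to
$m_{e\mu}$ is $V_{11}C'_{13}V_{32}$. This gives (\ref{acc}).

A triangular charged lepton matrix is thus sufficient, which removes the
difficulty noted in~\cite{kageyama}. Renormalisation group running preserves the
zeros, because the gauge and Yukawa couplings conserve each lepton flavour. We
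have not included loop-suppressed thresholds from flavour-violating soft terms,
which depend on how supersymmetry is broken.

The same two singlets give the other three cases in (\ref{four}).
\begin{itemize}
\item For $e_3\to e_3-17$ we have $Y_{23}\sim Y_{33}$, while $Y_{12}$ and
$Y_{13}$ stay negligible. Then $V$ tends to a generic $23$ rotation and
$J=\{1\}$.
\item For $e_2\to e_2-17$ we have $Y_{12}\sim Y_{22}$, while $Y_{13}$ and
$Y_{23}$ stay negligible. Then $V$ tends to a generic $12$ rotation and
$J=\{2\}$.
\item For $\ell_i\to\ell_i+\frac{17}{2}$ and $e_j\to e_j-17(j-\frac12)$, only
$C_{23}$ and $C_{33}$ survive, and each column of $Y$ has three comparable
entries. Then $C$ has rank two, $V$ is generic and $J=\{3\}$.
\end{itemize}
The anomaly conditions can be kept in each case. Since
\begin{equation}
\textstyle{\cal A}_1+{\cal A}_2-\frac83{\cal A}_3
=2\sum_i(\ell_i+e_i-q_i-d_i)+2(h_1+h_2),
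\end{equation}
it suffices to lower $d_1$ by $17$, $17$ or $51$ respectively and then solve
${\cal A}_2={\cal A}_3$ for $x$. The orders of the entries of $Y_d$ do not change.

We now show that the singlet sector cannot be simplified.

\medskip\noindent
{\bf (III)} \emph{Let the couplings (\ref{WK}) obey the selection rule of a single
$U(1)$, broken by one singlet or by two singlets of charges $\pm1$, with vevs
scaling as any positive powers of $\e$. There is no assignment of charges,
integer or not, for which $m/\|m\|$ tends as $\e\to0$ to the texture $A_1$ with
four non-zero entries, on an open set of coefficients.}
\medskip

Suppose there were, and fix the coefficients in $Y$, $Z$ and $Z_E$. As $\e\to0$,
$Z$ mixes only doublets of equal charge, so a redefinition that respects the
charges sets its limit to $1$. Let $P$ be the set of index pairs for which
$C_{ij}$ has the lowest order in $\e$. The leading part $C_0$ of $C$ ranges over
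an open set of symmetric matrices supported on $P$. Let $V_0$ be a limit point of
$V$, which does not depend on $C$. Call its first column $n$, and call the
complex conjugate of its third column $t$.

The texture $A_1$ says that $C_0n$ is a multiple of $t$, where $n^Tt=0$. This
condition is linear in $C_0$, so it holds for each entry in $P$ separately:
\begin{equation}
n_jf_i+n_if_j\in\mathbb{C}\,t\quad\text{and hence}\quad n_in_j=0,
\qquad (ij)\in P. \label{pairs}
\end{equation}
Label the doublets so that $n_1\neq0$. The texture has non-zero determinant, so
some pair $(1j)$ lies in $P$. By (\ref{pairs}), $j\neq1$ and $t\propto f_j$; we
call this index $3$. For the same reason, any $i$ with $n_i\neq0$ is paired only
with $3$. Two such indices would give two proportional rows of $C_0$, so
$n\propto f_1$. Thus $V_0$ is diagonal and $P=\{13,22,23,33\}$.

Since $P$ contains $13$ but not $12$, we have $\ell_2\neq\ell_3$. The entries
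$22$, $23$ and $33$ therefore carry three different charges and have the same
order. But with one singlet or a conjugate pair, the order increases strictly
with the magnitude of the charge on each side of zero. At most two charges can
share an order, and this contradiction proves (III).

We turn finally to the data. The consequences of $A_1$ are
known~\cite{FGM,kitagawa}, and we rederive them briefly to use the latest fit. We
write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The first row of
$mU=U^*\diag(m_1,m_2,m_3)$ shows that the texture is equivalent to
\begin{equation}
m_iU_{ei}^*=m_{e\tau}U_{\tau i},\qquad i=1,2,3. \label{A1}
\end{equation}
The phases of these equations fix both Majorana phases. The equation for $i=3$
requires $\theta_{13}\neq0$, and $m_{ee}=0$ requires normal ordering. Summing the
squared moduli gives $|m_{e\tau}|^2=m_1^2+S$, where
$S=\Delta m^2_{21}s_{12}^2c_{13}^2+\Delta m^2_{31}s_{13}^2$. The moduli for $i=3$
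and $i=1$ then give
\begin{align}
m_1^2&=\frac{\Delta m^2_{31}s_{13}^2-S\,c_{13}^2c_{23}^2}
{c_{13}^2c_{23}^2-s_{13}^2},\label{m1}\\
\cos\delta&=\frac{1}{2s_{12}c_{12}s_{23}c_{23}s_{13}}
\left(s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2
-\frac{m_1^2\,c_{12}^2c_{13}^2}{m_1^2+S}\right).\label{delta}
\end{align}
We use the central values of NuFit~7.0 in its ATM-IC23 variant~\cite{nufit},
\begin{equation}
\begin{gathered}
s_{12}^2=0.3039,\qquad s_{13}^2=0.02240,\\
\Delta m^2_{21}=74.51~{\rm meV}^2,\qquad \Delta m^2_{31}=2514~{\rm meV}^2,
\end{gathered}
\end{equation}
for which $S=78.45$~meV$^2$. The results are in Table~\ref{pred}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$s_{23}^2$ & $m_1$ (meV) & $\sum m_i$ (meV) & $\cos\delta$ & $\delta$\\ \hline
$0.45$ & $5.2$ & $65.7$ & $-0.45$ & $180^\circ\pm63^\circ$\\
$0.48$ & $5.8$ & $66.7$ & $-0.74$ & $180^\circ\pm42^\circ$\\
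$0.50$ & $6.2$ & $67.4$ & $-0.94$ & $180^\circ\pm21^\circ$\\ \hline
\end{tabular}
\caption{Values of (\ref{m1}) and (\ref{delta}). The two signs in the last column
are the two solutions for $\delta$.}\label{pred}
\end{table}

At the best-fit value $s_{23}^2=0.480$, the solution $\delta=222^\circ$ lies
inside the $1\sigma$ interval $(207^{+24}_{-38})^\circ$ of the same fit. The
residual $m_{e\mu}$ in (\ref{acc}) amounts to a $\mu$--$\tau$ rotation of order
$0.2^\circ$, well below the present error on $\theta_{23}$. The determinant of
$m$ and the diagonal of $m^\dagger m$ give, at this point,
\begin{equation}
(|m_{e\tau}|,|m_{\mu\mu}|,|m_{\mu\tau}|,|m_{\tau\tau}|)
\approx(11,\,27,\,22,\,27)~{\rm meV}.
\end{equation}
These agree within a factor of three, as (\ref{YC}) requires, and equating them
to $\e^3v_2^2/M$ gives $M\sim10^{13}$~GeV. The symmetry relates $\theta_{13}$ to
$\Delta m^2_{21}/\Delta m^2_{31}$. Their smallness, however, comes from the
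values of these four coefficients and is not a power of $\e$.

The model can be tested in three ways. First, $|\cos\delta|\le1$ requires
$s_{23}^2\lesssim0.51$ at the central values of the other parameters. A clear
determination of $s_{23}^2\gtrsim0.55$ would exclude it, and one current fit has
a mild preference for the upper octant~\cite{valencia}. Second, the mass sum is
well below the bound of $113$~meV used in~\cite{kitagawa}, but slightly above the
$95\%$ limit of $64$~meV found in $\Lambda$CDM without an oscillation
prior~\cite{desi}. Third, by (\ref{acc}), light neutrino exchange gives no
observable $0\nu\beta\beta$ decay.

\section{Conclusions}

We have shown that the hierarchy of the charged leptons protects a short list of
neutrino mass relations from an arbitrary K\"ahler potential. They are the
vanishing of the leading minors of the mass matrix. Four combinations agree with
oscillation data, and only $m_{ee}=m_{e\mu}=0$ fixes four of the nine neutrino
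parameters. One anomalous $U(1)$ with two singlets of unequal charges produces
each of the four, without right-handed neutrinos or symmetric Yukawa matrices.
One singlet or a conjugate pair cannot produce the two-zero texture. The explicit
model also reproduces the charged fermion hierarchies, satisfies the
Green--Schwarz conditions and keeps the proton stable. Its vacuum assumes a
negative soft mass squared and a small Fayet--Iliopoulos term, which we have not
derived from a fundamental theory. Its relation between $\delta$ and
$\theta_{23}$ is independent of the unknown coefficients, up to corrections of
order $m_\mu^2/m_\tau^2$, and can be tested by the next long-baseline
experiments.

\end{document}
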